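\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\e{\varepsilon}
\def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\norm#1{\Vert #1\Vert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Joints of definable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 03C64, 32B20, 94A17}
\keywords{Joints, o-minimality, smooth parametrization, polynomial
  partitioning, entropy}

\begin{abstract}
  The joints theorem states that $n$ lines, or algebraic curves of
  bounded degree, form $O(n^{d/(d-1)})$ joints in $\R^d$. Its proof by
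  the polynomial method uses B\'ezout's theorem, which has no analog
  in a general o-minimal structure.

  We show that $n$ curves from a family definable in any o-minimal
  expansion of the real field form $O(\theta^{-\e}n^{d/(d-1)+\e})$
  joints whose unit tangents have determinant at least $\theta$. For
  globally subanalytic families $\theta^{-\e}$ can be replaced by a
  power of $\log(1/\theta)$. The joints may be arbitrarily close to
  each other. The same two bounds hold for uniformly smooth and
  uniformly analytic curves, where we show that factors of this form
  are necessary. Whether they are necessary for definable families
  remains open.
\end{abstract}
\maketitle

\section{The joints theorem}

Let $d\ge2$. If $\gamma\subset\R^d$ is a one-dimensional
$C^1$-submanifold near $p\in\gamma$, we write $T_p\gamma$ for a unit
tangent vector. A \emph{$\theta$-flag} is a tuple
$(p,\gamma_1,\ldots,\gamma_d)$ such that every $T_p\gamma_i$ is defined
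and
\begin{equation}
  |\det(T_p\gamma_1,\ldots,T_p\gamma_d)|\ge\theta.
\end{equation}
The point $p$ is then a \emph{$\theta$-joint} of these curves. A
\emph{joint} is a $\theta$-joint for some $\theta>0$.

The following theorem was proved by Guth and Katz \cite{gk:joints} for
lines in $\R^3$, and in general by Kaplan, Sharir and Shustin
\cite{kss} and by Quilodr\'an \cite{quilodran}. Zhang \cite{zhang}
proved a version for lines with multiplicities.

\begin{Thm*}[Joints theorem]
  Any $n$ smooth irreducible algebraic curves of degree at most $\beta$
  in $\R^d$ form $O_{d,\beta}(n^{d/(d-1)})$ joints.
\end{Thm*}

A grid shows that the exponent is optimal. We consider the problem of
extending this theorem to curves from a family definable in an
o-minimal structure (see \cite{vdd:book} for background). The
polynomial method needs a hypersurface of degree $D$ to cross each curve
$O(D)$ times. Even for a single compact analytic arc, the number of
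crossings can grow arbitrarily fast along a sequence of degrees
\cite{gkp,bln}. For this reason the transfer of the polynomial method to
o-minimal structures is a long-standing problem, see
\cite[Section~1]{lnv}.

In this paper we obtain the optimal exponent, up to $\e$, in every
o-minimal structure and every dimension, for all joints except very
degenerate ones. We apply B\'ezout's theorem to Taylor polynomials of
smooth parametrizations. This handles a bounded range of scales, whereas
the joints may occupy arbitrarily many. The main point is that
boundedly many such ranges suffice: after they have been treated, all
remaining scales can be handled at once without any loss.

\begin{Rem}[On earlier bounds]
  Bennett, Carbery and Tao \cite[Theorem~7.1]{bct} deduced from the
  multilinear Kakeya inequality that $n$ lines in $\R^3$ have
  $O(\theta^{-1/2-\e}n^{3/2+\e})$ $\theta$-joints. They also proved a
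  Kakeya inequality for smooth curves. Its endpoint form was recently
  obtained by He and Jian \cite{he-jian} and by Brazitikos and Carbery
  \cite{bc}. These inequalities lose a fixed power of the
  transversality, a loss which is unavoidable for tubes. We show that
  for joints the power can be made arbitrarily small.

  Lotz, Natarajan and Vorobjov \cite[Theorem~4.5]{lnv} bound the number
  of joints of Pfaffian curves. They replace B\'ezout's theorem by
  Khovanskii's, whose exponents involve the order of the Pfaffian
  chain. Their bound does not involve $\theta$, so it is not contained
  in ours.
\end{Rem}

\subsection{Statement of the main result}

For finite sets of curves $\Gamma_1,\ldots,\Gamma_d$ of sizes
$n_1,\ldots,n_d$, let $N_\theta(p)$ be the number of $\theta$-flags
$(p,\gamma_1,\ldots,\gamma_d)$ with $\gamma_i\in\Gamma_i$.

\begin{Thm}\label{thm:definable}
  Let $\cF$ be a family of one-dimensional subsets of $\R^d$ definable
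  in an o-minimal expansion of the real field, and let $\e>0$. There is
  a constant $C=C(\cF,\e)$ such that for all finite
  $\Gamma_1,\ldots,\Gamma_d\subset\cF$ and $0<\theta\le1/3$,
  \begin{equation}\label{eq:main}
    \sum_p N_\theta(p)^{\frac1{d-1}}\le
    C\,\theta^{-\e}\,(n_1\cdots n_d)^{\frac1{d-1}+\e}.
  \end{equation}
  If $\cF$ is globally subanalytic then
  \begin{equation}\label{eq:main-log}
    \sum_p N_\theta(p)^{\frac1{d-1}}\le
    C\,(\log\tfrac1\theta)^{C}\,(n_1\cdots n_d)^{\frac1{d-1}+\e}.
  \end{equation}
\end{Thm}

Thus $n$ curves of $\cF$ have at most $n^{d/(d-1)+o(1)}$ joints with
determinant at least $n^{-A}$, for any fixed $A$. By \cite{wilkie} this
applies to curves defined by Pfaffian functions of bounded degree with
respect to a fixed chain on $\R^d$, of any order. In the subanalytic
case the determinant may be as small as $\exp(-n^{o(1)})$. The curves
may be unbounded or singular, and neither the curves nor the joints are
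assumed to be separated.

Theorem~\ref{thm:definable} falls short of a bound independent of
$\theta$, and we do not know whether such a bound holds for definable
families. For smooth and analytic curves we can determine the role of
$\theta$. Write $I=(0,1)$, and for $f:I\to\R^k$ and $2\le r\le\infty$
set
\begin{equation}
  \norm{f}_r:=\sup_{j\le r}\ \max_{l\le k}\ \sup_{x\in I}
  \frac{|f_l^{(j)}(x)|}{j!}.
\end{equation}
Let $\cG_r$ consist of all isometric copies in $\R^d$ of graphs of
$C^r$ maps $f:I\to\R^{d-1}$ with $\norm f_r\le1$. The curves in
$\cG_\infty$ are uniformly analytic.

\begin{Thm}\label{thm:smooth}
  Let $\e>0$. The bound \eqref{eq:main} holds for $\cF=\cG_r$ with some
  finite $r=r(d,\e)$, and the bound \eqref{eq:main-log} holds for
  $\cF=\cG_\infty$.
\end{Thm}

\section{Why does $\theta$ appear?}\label{sec:why}

A curve that oscillates with a tiny amplitude is still very smooth, but
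every oscillation can produce a new set of joints. This shows that the
factors in Theorem~\ref{thm:smooth} have the right form.

Let $m,M$ be positive integers and $g(x)=\sin(2\pi Mx)$. Consider the
graphs of
\begin{equation}
  f(x)=h\cdot(b+g(x)v),\qquad
  b\in\tfrac1m\Z^{d-1}\cap[-1,1]^{d-1},\quad
  v\in\{0,e_1,\ldots,e_{d-1}\}.
\end{equation}
There are $n=d(2m+1)^{d-1}$ of them. They belong to $\cG_r$ if
$h=\frac12(2\pi M)^{-r}$, and to $\cG_\infty$ if $h=\frac12e^{-2\pi M}$.
Suppose that $g(x)$ and all coordinates of $c\in\R^{d-1}$ lie in
$\frac1m\Z\cap[-\frac12,\frac12]$. Then $(x,hc)$ lies on one curve for
each $v$, with tangent vector $(1,hg'(x)v)$. Since $2h\le|hg'(x)|\le1$,
it is a $\theta$-joint for $\theta=h^{d-1}$. This gives at least $Mm^d$
$\theta$-joints, which up to a constant factor is
\begin{equation}
  \theta^{-\frac1{r(d-1)}}\,n^{\frac d{d-1}}\quad\text{for }\cG_r,
  \qquad\qquad
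  \log\tfrac1\theta\cdot n^{\frac d{d-1}}\quad\text{for }\cG_\infty.
\end{equation}
Together with Theorem~\ref{thm:smooth} this determines the threshold for
analytic curves: the bound $n^{d/(d-1)+o(1)}$ holds for the
$\theta$-joints of $\cG_\infty$ if and only if
$\log(1/\theta)\le n^{o(1)}$.

\begin{Rem}
  As $M\to\infty$ these curves do not lie in one definable family. The
  example does show that smoothness of the individual curves is not
  enough to remove $\theta$ from Theorem~\ref{thm:definable}.
\end{Rem}

\section{Proof of the joints bounds}

We write $\angle(v,w)$ for the \emph{sine} of the angle between nonzero
vectors $v,w$. This is a metric on the set of lines through the origin.
By an \emph{arc} we mean a connected one-dimensional $C^1$-submanifold
of $\R^d$. We first isolate the properties of the curves that the proof
uses.

\begin{Def}
  A one-dimensional $C^1$-submanifold $\sigma\subset\R^d$ is
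  \emph{$(E,\eta)$-polynomial} if $\sigma\cap[-1,1]^d$ is covered by the
  images of at most $E$ maps $\phi:I\to\sigma$ of class $C^1$ with
  $|\phi'|\le1$, and for each of them there is a polynomial map
  $q:\R\to\R^d$ of degree at most $E$ with $|\phi-q|\le\eta$ and
  $|\phi'-q'|\le\eta$ on $I$.
\end{Def}

\begin{Def}\label{def:regular}
  A family $\cF$ of arcs is \emph{$(\theta,E)$-regular} if the following
  hold for some $R\ge2$. Here a \emph{shell around $z$} is a set
  $\{a\le|p-z|\le Ra\}$ with $a>0$.
  \begin{enumerate}[label=(R\arabic*)]
  \item\label{R1} Every $\gamma\in\cF$ carries a positive function
    $\lambda_\gamma$ such that for distinct $p,p'\in\gamma$,
    \[
      |p-p'|\le E\max(\lambda_\gamma(p),\lambda_\gamma(p')),\qquad
      \angle(T_p\gamma,p-p')\le E\,\frac{|p-p'|}{\lambda_\gamma(p)}.
    \]
  \item\label{R2} For every $\gamma\in\cF$ and $z\in\R^d$, the points
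    $p\in\gamma\setminus\{z\}$ with $\angle(T_p\gamma,p-z)>\theta^2$ lie
    in at most $E$ shells around $z$.
  \item\label{R3} Every shell around any $z$ is covered by at most $E$
    sets $U$ of the following kind. There are $0<\tau\le\theta$ and a
    diffeomorphism $\Psi$ from an open set $W\supset U$ onto an open
    subset of $\R^d$, with $\Psi(U)\subset[-1,1]^d$, such that
    \begin{enumerate}[label=(\roman*)]
    \item $\Psi$ takes $\theta$-flags at points of $U$ to $\tau$-flags;
    \item if $p,y\in U$ and $|\Psi(p)-\Psi(y)|\le\tau$ then
      $|p-y|\le\theta^7|p-z|$;
    \item $\Psi(\gamma\cap W)$ is $(E,\tau^{3^{d+1}})$-polynomial for
      every $\gamma\in\cF$.
    \end{enumerate}
  \end{enumerate}
\end{Def}

The next lemma is proved in Section~\ref{sec:regular}, using the
Yomdin-Gromov lemma.

\begin{Lem}\label{lem:regular}
  Let $\kappa>0$.
  \begin{enumerate}[label=(\alph*)]
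  \item For a definable family $\cF$ as in Theorem~\ref{thm:definable}
    there is a family $\cF'$ of arcs, containing all open unit segments,
    such that every member of $\cF$ is a union of boundedly many points
    and members of $\cF'$. For all small $\theta$ the family $\cF'$ is
    $(\theta,\theta^{-\kappa})$-regular. If $\cF$ is globally
    subanalytic then $\cF'$ is $(\theta,(\log\frac1\theta)^C)$-regular
    for some $C$ and all small $\theta$.
  \item For all small $\theta$, the family $\cG_r$ with a suitable
    finite $r=r(d,\kappa)$ is $(\theta,\theta^{-\kappa})$-regular, and
    $\cG_\infty$ is $(\theta,(\log\frac1\theta)^C)$-regular for some $C$.
  \end{enumerate}
\end{Lem}

We will prove the following inequality for the Shannon entropy $H$.
Entropy forms of the joints theorem for lines and flats were studied by
Chao and Yu \cite{chao-yu}.

\begin{Prop}\label{prop:entropy}
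  For $\e>0$ there is $B=B(d,\e)$ with the following property. Let
  $E\ge2$ and $\theta\le E^{-B}$. Let $(p,\gamma_1,\ldots,\gamma_d)$ be
  a random $\theta$-flag, taking finitely many values, whose curves
  belong to a $(\theta,E)$-regular family. Then
  \begin{equation}\label{eq:entropy}
    \sum_{i=1}^d H(p\mid\gamma_i)\le(1+\e)H(p)+B\log E.
  \end{equation}
\end{Prop}

\subsection{Proof of Theorems~\ref{thm:definable} and~\ref{thm:smooth}}

We may assume that $\e<1/2$. We may also assume that $\theta$ is small,
since a $\theta$-flag is a $\theta'$-flag for $\theta'<\theta$. Apply
Lemma~\ref{lem:regular} with $\kappa=\e/B$. We claim that every finitely
supported random $\theta$-flag of $\cF$ satisfies
\begin{equation}\label{eq:entropy-F}
  \sum_i H(p\mid\gamma_i)\le(1+\e)H(p)+\log\Theta,
\end{equation}
where $\Theta=C\theta^{-\e}$ or $\Theta=C(\log\frac1\theta)^C$ according
to the case. For $\cG_r$ and $\cG_\infty$ this is
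Proposition~\ref{prop:entropy}. In the definable case number the pieces
of each curve, and let $j_i$ be the number of the first piece of
$\gamma_i$ containing $p$. Let $\gamma_i'\in\cF'$ be this piece if it is
an arc, and the unit segment centered at $p$ and tangent to $\gamma_i$
if it is a point. Since $(\gamma_i,j_i)$ determines $\gamma_i'$, we have
$H(p\mid\gamma_i)\le H(p\mid\gamma_i')+H(j_i)$. The last term is
bounded, and the proposition applies to
$(p,\gamma_1',\ldots,\gamma_d')$.

Now let $\Sigma>0$ be the sum in \eqref{eq:main}. Choose $p$ with
probability $N_\theta(p)^{1/(d-1)}/\Sigma$, and then a flag at $p$
uniformly. Then $H(p)\le\log\Sigma$ and
\begin{align*}
  (d-1)(\log\Sigma-H(p))&=\EE\log N_\theta(p)
  \le\sum_iH(\gamma_i\mid p)\\
  &=\sum_i\big(H(\gamma_i)+H(p\mid\gamma_i)\big)-dH(p).
\end{align*}
By \eqref{eq:entropy-F} we get $\Sigma^{d-1-\e}\le\Theta\,n_1\cdots n_d$.
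As $\e$ is arbitrary, the theorems follow.

\subsection{An extremal distribution}

We begin the proof of Proposition~\ref{prop:entropy}. As in \cite{ggmt},
we replace an induction by the choice of an extremizer of an entropy
functional. Let $\Omega$ be the finite set of values of our flag. Among
all probability distributions on $\Omega$ fix one, $\PP$, maximizing
\begin{equation}
  \Phi:=\sum_iH(p\mid\gamma_i)-(1+\e)H(p),
\end{equation}
and call the maximum $\Phi^*$. We must show that $\Phi^*=O(\log E)$.

An \emph{event} is a nonempty subset $G$ of the support of $\PP$. We
write $\PP_G,H_G,\Phi_G$ for quantities conditioned on $G$, and call $G$
\emph{large} if $\PP(G)\ge E^{-O(1)}$. Until
Section~\ref{sec:regular} implied constants depend only on $d,\e$ and
on the implied constants in the hypotheses. Every lemma is applied a
number of times bounded in terms of $d$, and $B$ is chosen last. We may
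therefore assume that $\theta$ is smaller than any quantity $E^{-O(1)}$
that occurs. If a function takes $E^{O(1)}$ values on a large event, we
can \emph{fix} its value by passing to a large subevent.

\begin{Lem}\label{lem:expansion}
  For every event $G$ and every function $Q$ of $p$,
  \begin{align}
    \Phi^*&\le\Phi_G+d\log\frac e{\PP(G)},\label{eq:near}\\
    (1+\e)H_G(Q)&\le\sum_iH_G(Q\mid\gamma_i)+d\log\frac e{\PP(G)}.
    \label{eq:expansion}
  \end{align}
\end{Lem}
\begin{proof}
  Let $c=\PP(G)$. The indicator of $G$ has entropy at most
  $c\log(e/c)$. Conditioning on it lowers each $H(p\mid\gamma_i)$ by at
  most this amount and does not increase $H(p)$. Hence
  $\Phi^*\le c\Phi_G+(1-c)\Phi^*+dc\log(e/c)$, which is
  \eqref{eq:near}. By the chain rule, $\Phi_G$ equals
  $\sum_iH_G(Q\mid\gamma_i)-(1+\e)H_G(Q)$ plus an average of the numbers
  $\Phi_{G\cap\{Q=a\}}\le\Phi^*$. Combined with \eqref{eq:near} this
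  gives \eqref{eq:expansion}.
\end{proof}

\begin{Lem}\label{lem:concentration}
  Let $G$ be large and $Q$ a function of $p$. Suppose that for every
  $i$, with at most one exception, $Q$ takes $E^{O(1)}$ values on $G$
  once $\gamma_i$ is given. Then $Q$ is constant on a large subevent of
  $G$.
\end{Lem}
\begin{proof}
  The exceptional term in \eqref{eq:expansion} is at most $H_G(Q)$, so
  $\e H_G(Q)=O(\log E)$. Some value of $Q$ has conditional probability
  at least $e^{-H_G(Q)}$.
\end{proof}

\subsection{Concentration near a point}

The goal of this section is the following.

\begin{Lem}\label{lem:atom}
  For every large event $G$ and $z\in\R^d$ there are $y\in\R^d$ and a
  large subevent of $G$ on which $|p-y|\le\theta^7|p-z|$.
\end{Lem}

\subsubsection{Reduction to one chart}

If $\PP_G(p=z)\ge1/2$ we take $y=z$. Otherwise we may assume that
$p\ne z$ on $G$. In a $\theta$-flag at most one index satisfies
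$\angle(T_p\gamma_i,p-z)\le\theta^2$, since two such indices would make
the determinant at most $2\theta^2$. Fix an index outside of which this
inequality fails. By \ref{R2}, Lemma~\ref{lem:concentration} applies to
$Q=\lfloor\log_R|p-z|\rfloor$. So we may assume that $p$ lies in one
shell around $z$, and then in one set $U$ as in \ref{R3}.

Put $w=\Psi(p)$. By (ii) it is enough to find a large subevent on which
the values of $w$ form a set of diameter at most $\tau$. Number the maps
provided by (iii) for each curve, and fix for each $i$ the number of a
map covering $w$. We then have $w=\phi_i(t_i)$, where $\phi_i$ and its
polynomial approximation $q_i$ are determined by $\gamma_i$, and
$t_i\in I$ is chosen for each flag.

\subsubsection{Induction over the number of long curves}

Set $\delta_j=\tau^{3^{d+1-j}}$, so that the approximations have
precision $\delta_0$. We prove the following for $j=0,\ldots,d$.
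\begin{description}
\item[$\mathrm{L}_j$] There are a large subevent and a set $L$ of $d-j$
  indices such that, for $i\notin L$ and given $\gamma_i$, the values of
  $w$ form a set of diameter at most $3\delta_j$.
\end{description}
Statement $\mathrm{L}_0$ is empty. Given $\mathrm{L}_d$, let $Q$ be the
cube containing $w$ in a grid of side $\delta_d=\tau^3$. Then
Lemma~\ref{lem:concentration} applies and Lemma~\ref{lem:atom} follows.

Assume $\mathrm{L}_j$ with $j<d$. Write $k=d-j$ and $s=\delta_{j+1}$, so
that $\delta_j=s^3$ and $s\le\tau^3$. Probabilities below are conditioned
on the current large event.

Suppose that with probability at least $1/2$ we have $|q_i'(t_i)|\le s$
for some $i\in L$. The set $\{t\in I:|q_i'(t)|\le s\}$ has at most $2E$
components, and $|\phi_i'|\le2s$ on each of them. Fixing $i$ and the
number of the component gives $\mathrm{L}_{j+1}$.

We may therefore assume that $|q_i'(t_i)|>s$ for all $i\in L$. The vector
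$u_i=q_i'(t_i)/|q_i'(t_i)|$ is then within $2s^2$ of a unit tangent to
$\Psi(\gamma_i\cap W)$ at $w$. By (i) we have
$|\bigwedge_{i\in L}u_i|\ge\tau/2$. So we can fix a coordinate projection
$\pi:\R^d\to\R^k$ with
\begin{equation}\label{eq:det}
  |\det(\pi u_i)_{i\in L}|\ge\tau':=2^{-d-1}\tau.
\end{equation}

\subsubsection{Most joints lie near a hypersurface}

The polynomial partitioning theorem \cite[Theorem~4.1]{gk:distances}
states that for a finitely supported probability measure on $\R^k$ and
an integer $D\ge1$ there is a nonzero polynomial $F$ of degree at most
$D$ such that every component of $\{F\ne0\}$ has measure $O_k(D^{-k})$.
(It is stated there for equal weights, and the proof by repeated
bisection is the same for arbitrary weights.) We apply it to the
distribution of $\pi w$. As in \cite{solymosi-tao} the degree does not
depend on the number of points: we take $D=E^{O(1)}$ with a sufficiently
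large exponent.

Let $\rho=3s^3$, and suppose that with probability at least $1/2$ the
closed $\rho$-ball around $\pi w$ contains no zero of $F$. On this event
let $Q$ be the component of $\{F\ne0\}$ containing $\pi w$. Its entropy
is at least $k\log D-O(1)$. For $i\notin L$ it is determined by
$\gamma_i$. For $i\in L$ it contains $\pi q_i(t_i)$, and
$F\circ\pi\circ q_i$ is a nonzero polynomial of degree at most $DE$.
Hence $Q$ takes at most $DE+1$ values given $\gamma_i$. By
\eqref{eq:expansion},
\begin{equation}
  (1+\e)k\log D\le k\log(DE+1)+O(\log E),
\end{equation}
where the implied constant does not depend on $D$. This contradicts the
choice of $D$. We may thus assume that $F$ always has a zero within
distance $\rho$ of $\pi w$.

\subsubsection{One more curve becomes short}

For $i\in L$ let $S_i$ be the set of complex roots of those polynomials
$(\partial^\alpha F)\circ\pi\circ q_i$ that do not vanish identically. It
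is determined by $\gamma_i$ and has at most $(D+1)^kDE$ elements. We
claim that every flag has $\dist(t_i,S_i)\le s$ for some $i\in L$.

Otherwise the logarithmic derivatives of these polynomials at $t_i$ are
at most $DE/s$ in absolute value. With $y_i=\pi q_i(t_i)$ this gives
\begin{equation}
  |\partial_{\pi u_i}\partial^\alpha F(y_i)|\le
  DEs^{-2}\,|\partial^\alpha F(y_i)|
  \qquad\text{for all $i\in L$ and all $\alpha$},
\end{equation}
the inequality being trivial for identically vanishing polynomials. We
have $|y_i-\pi w|\le\rho$, and $DEs^{-2}\rho/\tau'=O(DE\theta^2)$ is as
small as we wish. By \eqref{eq:det} and Lemma~\ref{lem:wall} below, $F$
has no zero within distance $\rho$ of $\pi w$. This contradiction proves
the claim.

Number each set $S_i$, and fix $i$ and the number of a root within $s$ of
$t_i$. Given $\gamma_i$, the parameter $t_i$ now lies in an interval of
length $2s$. Since $|\phi_i'|\le1$ we obtain $\mathrm{L}_{j+1}$. This
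proves Lemma~\ref{lem:atom}.

\subsection{Freezing the directions}

An index $i$ is \emph{straight} on an event $G$ if
$\angle(T_p\gamma_i,p-p')\le\theta^3$ for any two flags of $G$ with the
same $\gamma_i$ and with distinct points $p,p'$. It is \emph{frozen} if
it is straight and there is a vector $v$ with
$\angle(T_p\gamma_i,v)\le2\theta^3$ on $G$. The \emph{rank} of $i$ is $2$
if it is frozen, $1$ if it is straight but not frozen, and $0$ otherwise.
Ranks do not decrease on passing to subevents.

By an \emph{$i$-pair} we mean two random flags $X,X'$ with distribution
$\PP_G$ that have the same $\gamma_i$ and are independent given
$\gamma_i$. We denote their points by $p,p'$.

\begin{Lem}\label{lem:freeze}
  Let $G$ be large, let $i$ be an index that is not frozen on $G$, and
  let $z\in\R^d$. Suppose that with probability $\mu\ge E^{-O(1)}$ an
  $i$-pair satisfies
  \begin{equation}\label{eq:visible}
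    p\ne p',\qquad \min(|p-z|,|p'-z|)\le\theta^{-2}|p-p'|.
  \end{equation}
  Then $i$ has a higher rank on some large subevent of $G$.
\end{Lem}
\begin{proof}
  Note that \eqref{eq:visible} implies
  $|p-z|,|p'-z|\le2\theta^{-2}|p-p'|$.

  Suppose that $i$ has rank $0$. By \ref{R1} and the symmetry between
  $X$ and $X'$, the inequality
  $|p-z|\le2E\theta^{-2}\lambda_{\gamma_i}(p)$ holds with
  $\PP_G$-probability at least $\mu/2$. Apply Lemma~\ref{lem:atom} to
  this event. Any two flags of the resulting subevent satisfy
  \[
    |p-p'|\le3\theta^7|p-z|\le6E\theta^5\lambda_{\gamma_i}(p).
  \]
  Since $6E^2\theta^5\le\theta^3$, the index $i$ is straight there by
  \ref{R1}.

  Suppose that $i$ has rank $1$. The flags $X$ given which
  \eqref{eq:visible} has probability at least $\mu/2$ form a large event.
  Lemma~\ref{lem:atom} gives a large subevent $G_1$ of it and a point
  $y_1$. Call $X\in G_1$ a partner of $X'\in G$ if they have the same
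  $\gamma_i$ and satisfy \eqref{eq:visible}. The flags $X'$ having a
  partner have $\PP_G$-probability at least $\PP_G(G_1)\mu/2$. Apply
  Lemma~\ref{lem:atom} to them to get a large event $G_2$ and a point
  $y_2$. For $X'\in G_2$ and a partner $X$ we have
  \[
    |p-y_1|,\ |p'-y_2|\le2\theta^5|p-p'|.
  \]
  Thus $y_1\ne y_2$ and $\angle(p-p',y_1-y_2)\le\theta^3$. As $i$ is
  straight on $G$, we get $\angle(T_{p'}\gamma_i,y_1-y_2)\le2\theta^3$.
  So $i$ is frozen on $G_2$.
\end{proof}

\subsection{Finishing up: all scales at once}

Let $G$ be a large event. We show that either $\Phi^*=O(\log E)$, or some
index has a higher rank on a large subevent. Starting from the whole
support of $\PP$, the second alternative can occur at most $2d$ times, so
this will prove Proposition~\ref{prop:entropy}. The frozen curves are
treated by a Loomis-Whitney argument at every scale, as in Guth's short
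proof of the multilinear Kakeya inequality \cite{guth:short}. We use its
entropy form, arranged so that nothing is lost from scale to scale.

Let $M=E^{O(1)}$, with an exponent that is large in terms of $d,\e$ and
the exponent in the lower bound for $\PP(G)$. If some value of $p$ has
$\PP_G$-probability at least $1/M$, then $\Phi$ vanishes on the
corresponding large event and \eqref{eq:near} gives $\Phi^*=O(\log E)$.
If \eqref{eq:visible} has probability at least $1/(4dM)$ for some $z$ and
some $i$ that is not frozen, then Lemma~\ref{lem:freeze} raises a rank.
We assume that neither happens and derive a contradiction.

\subsubsection{Choice of a grid}

Pick one flag of $G$, let $\Lambda$ be the linear map taking its unit
tangents to $e_1,\ldots,e_d$, and put $u=\Lambda p$. We have
$\norm{\Lambda^{-1}}=O(1)$ and $\norm\Lambda=O(1/\theta)$. If $i$ is
frozen, then for any two flags of $G$ with the same $\gamma_i$ and
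$p\ne p'$ the direction of $p-p'$ is within $5\theta^3$ of
$\Lambda^{-1}e_i$. Hence the coordinates of $u,u'$ satisfy
\begin{equation}\label{eq:lipschitz}
  |u_l-u_l'|\le\theta\,|u_i-u_i'|\qquad(l\ne i).
\end{equation}

Consider the half-open dyadic cubes of side at most $2^N$, translated by
a uniformly random vector in $[0,2^N)^d$. A child of a cube is specified
by its \emph{digit} in $\{0,1\}^d$. For frozen $i$, two flags with the
same $\gamma_i$ are \emph{in conflict} if $u,u'$ lie in a common cube,
and the digits of the children containing them differ in some coordinate
$l\ne i$.

Two given flags are in conflict with probability at most $2d\theta$.
Indeed, let $\ell=|u_i-u_i'|$, which we may assume positive, and let $s$
be the least power of two exceeding $\ell/2$. In a conflict the children
have side at least $s$, so $u_l,u_l'$ lie in different grid intervals of
length $s$. By \eqref{eq:lipschitz} this has probability at most
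$\theta\ell/s\le2\theta$ for each $l$.

Taking $N$ large, we can therefore fix a grid such that all values of $u$
on $G$ lie in one cube $K_0$, and the probabilities that an $i$-pair is
in conflict, summed over the frozen $i$, total at most $4d^2\theta$.

Call a subcube $K$ of $K_0$ \emph{heavy} if $\PP_G(u\in K)\ge1/M$. All
sufficiently small cubes are not heavy. Thus every heavy cube contains a
minimal one, and there are at most $M$ minimal heavy cubes. Let $Q$ be
the largest subcube of $K_0$ that contains $u$ and is not heavy. The
values of $Q$ are pairwise disjoint cubes.

\subsubsection{The frozen indices}

Discard a flag if, for some frozen $i$, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item it is in conflict with a flag drawn from $\PP_G(\,\cdot\mid\gamma_i)$
  with probability more than $\sqrt\theta$;
\item its point $u$ lies in a heavy cube $K$ with
  $\PP_G(u\in K\mid\gamma_i)\le2\sqrt\theta$.
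\end{enumerate}
By Markov's inequality (a) removes $\PP_G$-probability at most
$4d^2\sqrt\theta$. The heavy cubes form a union of at most $M$ chains
under inclusion. Given $\gamma_i$, the cubes of one chain that occur in
(b) have a union of probability at most $2\sqrt\theta$. So (b) removes at
most $2dM\sqrt\theta$. In total we have removed less than $1/4$.

The remaining flags have the following property.
\begin{equation}\label{eq:digits}
  \parbox{0.82\textwidth}{If $i$ is frozen, $K$ is heavy and $u\in K$,
    then the coordinates $l\ne i$ of the digit of $u$ in $K$ are
    determined by $K$ and $\gamma_i$.}
\end{equation}
Indeed, suppose that two remaining flags violate this. Every flag of $G$
with the same $\gamma_i$ and with $u\in K$ is in conflict with one of
them. Since (a) fails for both, $\PP_G(u\in K\mid\gamma_i)\le2\sqrt\theta$,
and they would have been discarded by (b).

\subsubsection{The other indices}

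Let $Y$ be a set of at most $M$ points such that $\Lambda Y$ meets every
heavy cube. Let $i$ be an index that is not frozen. With probability at
least $1-1/(4d)$ an $i$-pair fails \eqref{eq:visible} for all $z\in Y$,
and then $|p-p'|\le\theta^2\dist(p',Y)$. By averaging we can choose a
point $p_\gamma$ for each value $\gamma$ of $\gamma_i$ such that
\begin{equation}\label{eq:invisible}
  |p-p_{\gamma_i}|\le\theta^2\dist(p_{\gamma_i},Y)
\end{equation}
with $\PP_G$-probability at least $1-1/(4d)$. Discard also the flags
violating \eqref{eq:invisible} for some such $i$, and call the remaining
event $G'$. Then $\PP_G(G')\ge1/2$.

We claim that $Q$ takes $O(1)$ values on $G'$ given $\gamma_i=\gamma$.
Put $a=\dist(\Lambda p_\gamma,\Lambda Y)$. By \eqref{eq:invisible} we
have $|u-\Lambda p_\gamma|\le O(\theta)a\le a/2$, which settles the case
$a=0$. The parent of $Q$ is heavy and so meets $\Lambda Y$, while
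$\dist(u,\Lambda Y)\ge a/2$. Thus $Q$ has side at least $a/(4\sqrt d)$
and meets a given ball of radius $a/2$. There are $O(1)$ disjoint cubes
of this kind.

\subsubsection{The contradiction}

Define $K_{j+1}$ to be the child of $K_j$ containing $u$ if $K_j$ is
heavy, and let $b_j=(b_j^1,\ldots,b_j^d)$ be its digit. If $K_j$ is not
heavy put $K_{j+1}=K_j$ and $b_j=0$. The cube $K_j$ and the sequence
$b_0,\ldots,b_{j-1}$ determine each other, and $K_j=Q$ for large $j$. For
frozen $i$ the chain rule and \eqref{eq:digits} give
\[
  H_{G'}(Q\mid\gamma_i)=\sum_jH_{G'}(b_j\mid K_j,\gamma_i)
  \le\sum_jH_{G'}(b_j^i\mid K_j,b_j^1,\ldots,b_j^{i-1}).
\]
The right hand sides, summed over all $i$, add up to
$\sum_jH_{G'}(b_j\mid K_j)=H_{G'}(Q)$. The indices that are not frozen
contribute $O(1)$ each, so
\[
  \sum_{i=1}^dH_{G'}(Q\mid\gamma_i)\le H_{G'}(Q)+O_d(1).
\]
Every value of $Q$ has $\PP_{G'}$-probability at most $2/M$. Hence
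\eqref{eq:expansion} for $G'$ yields
\[
  \e\log\frac M2\le\e H_{G'}(Q)\le O_d(1)+d\log\frac{2e}{\PP(G)}.
\]
This contradicts the choice of $M$ and proves
Proposition~\ref{prop:entropy}.

\subsection{Transversality to a hypersurface}

The lemma below is a quantitative form of the differentiation argument of
\cite{kss,quilodran}.

\begin{Lem}\label{lem:wall}
  Let $F$ be a nonzero polynomial on $\R^k$, let $y\in\R^k$ and
  $\rho,\tau>0$. Let $y_1,\ldots,y_k$ be within distance $\rho$ of $y$,
  and let $v_1,\ldots,v_k$ satisfy $|v_i|\le1$ and
  $|\det(v_1,\ldots,v_k)|\ge\tau$. Suppose that for all $i$ and $\alpha$,
  \[
    |\partial_{v_i}\partial^\alpha F(y_i)|\le
    \frac{c\tau}\rho\,|\partial^\alpha F(y_i)|,
    \qquad c:=\frac{e^{-3k}}{2k}.
  \]
  Then $F$ has no zero within distance $\rho$ of $y$.
\end{Lem}
\begin{proof}
  Rescale so that $\rho=1$. For a polynomial $P$ put
  $N(P,x)=\max_\alpha|\partial^\alpha P(x)|$. Taylor's formula gives
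  $N(P,x')\le e^kN(P,x)$ whenever $|x-x'|\le1$. Using this twice,
  \[
    N(\partial_{v_i}F,y)\le e^kc\tau N(F,y_i)\le e^{2k}c\tau N(F,y).
  \]
  By Cramer's rule each coordinate vector is a combination of the $v_i$
  with coefficients at most $1/\tau$ in absolute value. Therefore
  $|\partial^\alpha F(y)|\le\frac12e^{-k}N(F,y)$ for all $\alpha\ne0$.
  Since $N(F,y)>0$, it follows that $N(F,y)=|F(y)|$. Taylor's formula now
  gives $|F(x)-F(y)|\le\frac12|F(y)|$ for $|x-y|\le1$.
\end{proof}

\subsection{Regularity of definable and smooth families}
\label{sec:regular}

It remains to prove Lemma~\ref{lem:regular}. Implied constants may now
depend on the family. We use the parametrization theorem of Yomdin
\cite{yomdin} and Gromov \cite{gromov} in the following form. The first
assertion is due to Pila and Wilkie \cite{pila-wilkie}, and a short proof
is given by Binyamini and Novikov \cite{bn}. The second is due to
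Cluckers, Pila and Wilkie \cite[Theorem~2.1.3]{cpw}.

\begin{Thm*}[Yomdin-Gromov lemma for families of curves]
  For a definable family of subsets of $[-1,1]^d$ of dimension at most
  one, and every $r$, there is $N(r)$ such that each member is the union
  of the images of at most $N(r)$ maps $\phi:I\to\R^d$ of class $C^r$
  with $\norm\phi_r\le1$. For a globally subanalytic family one can take
  $N(r)$ polynomial in $r$.
\end{Thm*}

We also use Miller's dichotomy \cite{miller}: an o-minimal expansion of
the real field either defines the exponential function or is polynomially
bounded. The structure of globally subanalytic sets is polynomially
bounded, and for subanalytic $\cF$ we work in this structure.

\subsubsection{The family $\cF'$ and condition \ref{R1}}

By cell decomposition, uniformly in the family, each member of $\cF$ is a
union of $O(1)$ points and of $O(1)$ graphs of $C^2$ maps $f$ over open
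intervals $J$ of the coordinate axes. We may assume that $|f_l'|\le1$ and
that each $f_l''$ is monotone and of constant sign. The mean value
theorem then gives $|f_l''(x)|\le2/\dist(x,\partial J)$; this is Gromov's
estimate, see \cite[Section~3.1]{bn}. Cut $J$ at its midpoint if it is
bounded, and at $0$ if $J=\R$. After an isometry each arc becomes a graph
over $(0,b)$, $b\le\infty$, with
\begin{equation}
  |f_l'(x)|\le1,\qquad|f_l''(x)|\le2/x.
\end{equation}
These arcs and the open unit segments form a definable family $\cF'$.

For $p=(x,f(x))$ put $\lambda_\gamma(p)=x$. Then
$|p-p'|\le\sqrt d\max(x,x')$. If $|p-p'|\le x/2$ then $|f_l''|\le4/x$
between $x$ and $x'$, so $\angle(T_p\gamma,p-p')=O(|p-p'|/x)$. If
$|p-p'|>x/2$ this estimate is trivial. Thus \ref{R1} holds with
$E=O(1)$.

\subsubsection{Condition \ref{R2}}

The set in \ref{R2} is definable uniformly in $\gamma,z,\theta$, so it
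has $O(1)$ components. Along a component put $\varrho=|p-z|$ and
$\omega=(p-z)/\varrho$. Differentiating with respect to arclength,
\begin{equation}
  |\omega'|=\frac{\angle(T_p\gamma,p-z)}\varrho\ge
  \theta^2\,|(\log\varrho)'|.
\end{equation}
The coordinates of $\omega$ are bounded and have $O(1)$ intervals of
monotonicity, so $\omega$ has length $O(1)$. Hence $\log\varrho$ varies
by $O(\theta^{-2})$ on the component, and \ref{R2} holds with
$R=\exp(\theta^{-3})$ and $E=O(1)$.

Let $R_0(\theta)$ be the supremum of $1$ and of the ratios
$\sup\varrho/\inf\varrho$ over all such components, for all $\gamma$ and
$z$. We have seen that it is finite, and it is a definable function of
$\theta$. So in a polynomially bounded structure we can take
$R=\theta^{-A}$ instead, for a constant $A$ and small $\theta$.

\subsubsection{The charts in \ref{R3}}

Consider the shell $\{a\le|p-z|\le Ra\}$. In the polynomially bounded
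case we take $U$ to be the whole shell, $W=\R^d$ and
\begin{equation}\label{eq:affine}
  \Psi(p)=\frac{p-z}{Ra},\qquad\tau=\theta^7/R.
\end{equation}
Conditions (i) and (ii) are immediate.

Otherwise the logarithm is definable and $R=\exp(\theta^{-3})$. Write
$v=p-z$. Cover the shell by $2d$ sets $U$, according to which coordinate
of $v$ has the largest absolute value and to its sign. For the set where
$v_1\ge|v_l|$ for all $l$ take $W=\{v_1>0\}$ and
\begin{equation}
  \Psi(p)=\Big(\theta^4\log\frac{v_1}a,\ \frac{v_2}{v_1},\ \ldots,\
  \frac{v_d}{v_1}\Big),\qquad\tau=\theta^{12},
\end{equation}
and treat the others symmetrically. Then $\Psi(U)\subset[-1,1]^d$. On $U$
the matrix $v_1D\Psi$ has norm $O(1)$ and determinant $\theta^4$, which
gives (i). If $|\Psi(p)-\Psi(y)|\le\theta^{12}$ then
$|p-y|=O(\theta^8)v_1$, which gives (ii).

\subsubsection{Polynomial approximation}\label{sec:taylor}

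In both cases the sets $\Psi(\gamma\cap W)\cap[-1,1]^d$ belong to one
definable family, independent of $\theta$. The precision required in
(iii) is $\eta=\theta^{A'}$ for a constant $A'$. Apply the Yomdin-Gromov
lemma of order $r\ge2$. For an integer $m\ge d$ cover $I$ by $2m$ open
subintervals of length $1/m$, and reparametrize each linearly by $I$. The
resulting maps satisfy $|\phi'|\le1$. Each is approximated, together with
its first derivative, by its Taylor polynomial of degree $r-1$ up to
$drm^{-r}$. So $\Psi(\gamma\cap W)$ is
\begin{equation}
  \big(\max(2mN(r),r),\ drm^{-r}\big)\text{-polynomial}.
\end{equation}
For a general definable family fix $r>A'/\kappa$ and take
$m=O_r(\eta^{-1/r})$. This gives (iii) with $E=\theta^{-\kappa}$ for
small $\theta$. If $N(r)$ is polynomial in $r$ take $m=d$ and
$r=O(\log\frac1\theta)$. This gives (iii) with $E=(\log\frac1\theta)^C$
and proves part (a).

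\subsubsection{The families $\cG_r$}

Here all constants depend only on $d$. Condition \ref{R1} holds with
$\lambda_\gamma=1$. For \ref{R2} put $a_0=\dist(z,\gamma)$ and
$\varrho=|p-z|$. Suppose that $a_0\le\theta^3\varrho$ and
$\varrho\le\theta^3$. Choose $p_0\in\gamma$ with
$|p_0-z|\le2\theta^3\varrho$. Both $p-z$ and $T_p\gamma$ are within
$O(\theta^3)$ of the direction of $p-p_0$, so
$\angle(T_p\gamma,p-z)\le\theta^2$. Since
$a_0\le\varrho\le a_0+\sqrt d$, every other point satisfies
$a_0\le\varrho\le\theta^{-3}a_0$ or $\theta^3\le\varrho\le2\sqrt d$. Thus
\ref{R2} holds with $R=\theta^{-4}$ and two shells.

For \ref{R3} use the chart \eqref{eq:affine}. The part of $\gamma$ that
is mapped to $[-1,1]^d$ lies over an open subinterval of $I$ of length
$\ell\le\min(1,3\sqrt d\,Ra)$. Parametrize this subinterval linearly by
$I$. The corresponding map $\phi:I\to\Psi(\gamma)$ satisfies
\[
  |\phi^{(j)}|/j!\le\sqrt d\,\ell^j/(Ra)\le3d\qquad(1\le j\le r).
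\]
After a linear subdivision into $O(1)$ pieces these bounds become $1$.
The argument of Section~\ref{sec:taylor} now applies with $N(r)=O(1)$ and
$A'=A'(d)$. This proves part (b) of Lemma~\ref{lem:regular}.

\end{document}
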